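# Stability of Kronecker coefficients from the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stembridge conjectured, and Sam and Snowden proved, that every weakly stable triple of partitions is stable. We give a short proof from the definition of Specht modules and Hilbert's basis theorem. It uses no Schur–Weyl duality, no Borel–Weil theorem, and no group other than the symmetric group.

## 1. Introduction

A *triple* is a triple $c=(\lambda,\mu,\nu)$ of partitions of the same integer $N=|c|\ge 0$. Triples are added part by part, so adding two partitions merges their multisets of column lengths. The Kronecker coefficient of $c$ is
$$g(c)=\dim\,(S^\lambda\otimes S^\mu\otimes S^\nu)^{\mathfrak S_N},$$
where $S^\lambda$ is the Specht module.

**Theorem.** *Let $a$ be a triple with $g(da)=1$ for all $d\ge1$. Then for every triple $b$, the sequence $g(b+da)$, $d\ge 0$, is nondecreasing and eventually constant.*

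In the terminology of Pelletier [Pe, Theorem 1.2], a weakly stable triple is stable. The case $a=((1),(1),(1))$ is Murnaghan's stability theorem.

### Previous proofs

Stembridge [St] conjectured the theorem and proved its converse. I know of three proofs.

* Sam and Snowden [SS] gave the first, which is also the simplest. They show that $g(b+da)$ is the Hilbert function of a finitely generated torsion-free $\mathbb C[t]$-module.
* Paradan [Pa] uses the theorem that quantisation commutes with reduction. He treats general branching problems and obtains a formula for the limit.
* Pelletier [Pe] uses the Hilbert–Mumford criterion, an extension theorem for invariant sections, and Luna's slice theorem. He also obtains a geometric criterion for the limit to have been reached.

### What is new

The proof is new; the theorem is not. The proof removes all three of the major theorems on which [SS] relies.

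| Step | Sam–Snowden | This paper |
|---|---|---|
| Construct a space of dimension $g(c)$ | Schur–Weyl duality | Averaging over $\mathfrak S_N$ |
| Multiply these spaces | Borel–Weil theorem, with Segre products | Multiplication of polynomials |
| Prove finiteness | Finiteness theorem for rings and modules of invariants of reductive groups | Leibniz rule and Hilbert's basis theorem |

Hilbert's basis theorem already underlies the finiteness theorem used in [SS], so no prerequisite is added. Nor are the three theorems reproved along the way.

The idea is to write Specht vectors with the sign symbols $\varepsilon_{i_1\dots i_r}$ and to replace those symbols temporarily by independent variables. The resulting algebra of polynomials is closed under differentiating one element by another. This closure forces the finiteness that we need.

Several ingredients have precedents.

* The last step, that multiplication by one element is eventually onto, is that of [SS].
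* The spaces $R_c$ below are the spaces of highest weight vectors described by Bürgisser and Ikenmeyer [BI, §4.2], although we never need this interpretation. Multiplying highest weight vectors is the standard proof of the semigroup property [CHM].
* The auxiliary variables are in the spirit of the classical passage from seminvariants to covariants. Algebras closed under contraction are studied by Schrijver [Sc].
* Lemma 2 is Hilbert's finiteness argument [Hi], with orthogonality in place of averaging over a group. Mendes and Radeschi [MR] make this replacement for Laplacian algebras.

The whole proof is in Section 2. Section 3, which is not needed for the theorem, recovers the converse and Pelletier's geometric criterion.

### The two facts we use

**(H)** Every ascending chain of ideals in a polynomial ring in finitely many variables over $\mathbb R$ is eventually constant.

**(S)** *The construction of Specht modules* [Ja, §4]. Write $[n]=\{1,\dots,n\}$. Let $\varepsilon_{i_1\dots i_r}$ be the sign of $(i_1,\dots,i_r)$ if this is a permutation of $(1,\dots,r)$, and $0$ otherwise. Let $\lambda\vdash N$ have at most $n$ parts. For a tableau $T$ of shape $\lambda$, meaning any bijective filling by $1,\dots,N$, put
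$$e_T=\sum_{\mathbf i\in[n]^N}\ \Bigl(\prod_{\text{columns }(p_1,\dots,p_r)\text{ of }T}\varepsilon_{i_{p_1}\dots i_{p_r}}\Bigr)\,e_{\mathbf i},$$
where $e_{\mathbf i}=e_{i_1}\otimes\dots\otimes e_{i_N}\in(\mathbb R^n)^{\otimes N}$. The vectors $e_T$ span the Specht module $S^\lambda$.

These are the usual polytabloids: read $e_{\mathbf i}$ as the tabloid with $p$ in row $i_p$. Working over $\mathbb R$ instead of $\mathbb C$ does not change $g(c)$.

## 2. The proof

Fix $n\geq 1$ such that the partitions in $a$ and $b$ have at most $n$ parts. From now on all partitions have at most $n$ parts. Let $P$ be the real polynomial ring in the finitely many independent variables
$$x^{ijk},\qquad u_{i_1\dots i_r},\qquad v_{j_1\dots j_r},\qquad w_{k_1\dots k_r}\qquad(1\le r\le n).$$
All subscripts and superscripts here are indices in $[n]$, and no symmetry is imposed on them.

A *contraction* is a polynomial of the form
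$$\sum_{\mathbf i,\mathbf j,\mathbf k\in[n]^N} x^{i_1j_1k_1}\cdots x^{i_Nj_Nk_N}\ (u_{\bullet}\cdots u_{\bullet})\,(v_{\bullet}\cdots v_{\bullet})\,(w_{\bullet}\cdots w_{\bullet}).$$
Here the symbols $i_1,\dots,i_N$ are distributed in a fixed way among the subscripts of the $u$'s, each being used exactly once. The $j$'s are distributed likewise among the $v$'s, and the $k$'s among the $w$'s.

Read each factor $u_{i_{p_1}\dots i_{p_r}}$ as a column $(p_1,\dots,p_r)$. Arranged by decreasing length, these columns form a tableau $T$. The $v$'s and $w$'s give tableaux $T'$ and $T''$. The *shape* of the contraction is the triple of shapes of $T,T',T''$. For example,
$$\sum x^{i_1j_1k_1}x^{i_2j_2k_2}\,u_{i_1i_2}\,v_{j_1j_2}\,w_{k_1}w_{k_2}$$
has shape $((1,1),(1,1),(2))$.

Let $A_c$ be the span of the finitely many contractions of shape $c$. In particular $A_0=\mathbb R$. Put $A_c=0$ if $c\in\mathbb Z^{3n}$ is not a triple. For $F\in P$, let $F(\partial)$ be the operator obtained by replacing each variable by the corresponding partial derivative.

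**Lemma 1.** *If $F\in A_{c'}$ and $G\in A_c$, then $FG\in A_{c+c'}$ and $F(\partial)G\in A_{c-c'}$.*

*Proof.* We may assume that $F$ and $G$ are contractions, written with disjoint sets of index symbols. Then $FG$ is a contraction having the columns of both, so its shape is $c+c'$.

For the derivative, use
$$\frac{\partial x^{ijk}}{\partial x^{i'j'k'}}=\delta^i_{i'}\delta^j_{j'}\delta^k_{k'},\qquad \frac{\partial u_{i_1\dots i_r}}{\partial u_{i'_1\dots i'_r}}=\delta^{i'_1}_{i_1}\cdots\delta^{i'_r}_{i_r},$$
and the same formula for $v$ and $w$. By the Leibniz rule, $F(\partial)G$ has one term for each way of matching all factors of $F$ with distinct factors of $G$ having the same letter and the same number of indices. The term is obtained by replacing each matched factor of $G$ by its product of deltas, and summing over all indices.

In such a term, each index symbol occurs once as a superscript and once as a subscript, and each delta joins two $i$'s, two $j$'s or two $k$'s. Remove the deltas one at a time:

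* If $p$ and $q$ are different symbols, delete $\delta^p_q$ and rename the remaining $q$ as $p$.
* Replace $\sum_p\delta^p_p$ by $n$.

Both moves preserve the value of the term and the two properties just stated. We end with a power of $n$ times a contraction formed from the unmatched factors of $G$. Its column lengths are those of $c$ with those of $c'$ removed, so its shape is $c-c'$. ∎

**Lemma 2.** *Let $c_0,c_1,c_2,\dots$ be any sequence of triples. Then for all large $d$,*
$$A_{c_d}=\sum_{t<d}A_{c_t}\,A_{c_d-c_t}.\tag{1}$$

*Proof.* Put $\langle F,G\rangle=(F(\partial)G)(0)$. This is an inner product on $P$, because distinct monomials are orthogonal and each monomial pairs positively with itself. By definition,
$$\langle FH,G\rangle=\langle H,F(\partial)G\rangle.\tag{2}$$
Let $I_d$ be the ideal of $P$ generated by the $A_{c_t}$ with $t<d$. By (H), $A_{c_d}\subseteq I_d$ for all large $d$. Fix such a $d$.

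By Lemma 1, the right side of (1) is a subspace of the finite-dimensional space $A_{c_d}$. Let $G\in A_{c_d}$ be orthogonal to this subspace. We must show that $G=0$.

Let $t<d$ and $F\in A_{c_t}$. By Lemma 1, $H=F(\partial)G$ lies in $A_{c_d-c_t}$, so
$$\langle H,H\rangle=\langle FH,G\rangle=0.$$
Thus $F(\partial)G=0$, and by (2), $G$ is orthogonal to every multiple of $F$ in $P$. Hence $G$ is orthogonal to $I_d$. Since $G\in I_d$, we get $G=0$. ∎

Now substitute $\varepsilon$ for each of $u$, $v$ and $w$, keeping the subscripts. This is a ring homomorphism $P\to\mathbb R[x]$. Let $R_c$ be the image of $A_c$. Then $R_cR_{c'}\subseteq R_{c+c'}$, and (1) holds with $R$ in place of $A$.

**Lemma 3.** *For every triple $c=(\lambda,\mu,\nu)$, we have $\dim R_c=g(c)$.*

*Proof.* Let $N=|c|$ and $E=S^\lambda\otimes S^\mu\otimes S^\nu$. Define a linear map $\pi$ on $((\mathbb R^n)^{\otimes N})^{\otimes3}$ by
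$$\pi(e_{\mathbf i}\otimes e_{\mathbf j}\otimes e_{\mathbf k})=x^{i_1j_1k_1}\cdots x^{i_Nj_Nk_N}.$$
The substitution turns the contraction with tableaux $T,T',T''$ into $\pi(e_T\otimes e_{T'}\otimes e_{T''})$. So $R_c=\pi(E)$ by (S).

Two basis tensors give the same monomial exactly when they lie in the same orbit of the diagonal action of $\mathfrak S_N$. Hence averaging a tensor over $\mathfrak S_N$ does not change its image, and $\pi$ is injective on invariant tensors. Therefore $\pi(E)=\pi(E^{\mathfrak S_N})\cong E^{\mathfrak S_N}$. ∎

**Proof of the Theorem.** By Lemma 3, $R_{da}$ is one-dimensional for every $d$. Choose a nonzero polynomial $f\in R_a$. Then $R_{da}=\mathbb R f^d$.

For $d\ge1$, multiplication by $f$ is an injection $R_{b+(d-1)a}\to R_{b+da}$. For large $d$ it is onto, because Lemma 2 with $c_d=b+da$ gives
$$R_{b+da}=\sum_{t<d}R_{b+ta}\,f^{d-t}\subseteq f\,R_{b+(d-1)a}.$$
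So $g(b+da)=\dim R_{b+da}$ is nondecreasing and eventually constant. ∎

## 3. Complements

The general results that accompany the theorem in [St] and [Pe] also follow quickly. I claim no novelty for their statements. I do not revisit the numerical bounds of [Pe] for particular triples, or its variants for other coefficients.

### The converse

**Proposition 4** (Stembridge). *If $g(a)>0$ and the sequence $g(da)$ is bounded, then $g(da)=1$ for all $d\geq 1$.*

*Proof.* Take $0\ne f\in R_a$ and any $h\in R_{da}$. The $m+1$ polynomials $h^tf^{d(m-t)}$, $0\le t\le m$, lie in $R_{mda}$, so they are linearly dependent for large $m$. The rational function $h/f^d$ is therefore algebraic over $\mathbb R$, and hence constant. So $R_{da}=\mathbb Rf^d$. ∎

### A threshold linear in $|b|$

Here we also use Gordan's lemma: the lattice points of a rational polyhedral cone form a finitely generated monoid.

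**Proposition 5.** *Let $a$ be as in the Theorem. There is a constant $C=C(a,n)\ge0$ such that $g(b+da)=g(b+(d-1)a)$ for all triples $b$ of partitions with at most $n$ parts and all integers $d>C|b|$.*

*Proof.* Apply Lemma 2 to a list, without repetition, of all nonzero triples. It shows that all but finitely many $R_c$ are sums of products $R_{c'}R_{c-c'}$ in which both triples have size less than $|c|$. By induction on size, there are finitely many elements $h_1\in R_{c_1},\dots,h_s\in R_{c_s}$ such that each $R_c$ is spanned by the monomials $h^m=\prod h_i^{m_i}$ with $\sum m_ic_i=c$.

Consider the pairs $(m,d)\in\mathbb N^s\times\mathbb N$ for which $\beta(m,d)=\sum m_ic_i-da$ is a triple. By Gordan's lemma they form a finitely generated monoid. Choose $C\ge0$ such that $d\le C|\beta(m,d)|$ for each generator with $\beta(m,d)\ne0$.

Suppose $\beta(m,d)=b$ and $d>C|b|$, and write $(m,d)$ as a sum of generators. Some summand $(m',d')$ has $d'>C|\beta(m',d')|$. This forces $\beta(m',d')=0$ and $d'\ge1$. So $h^{m'}\in\mathbb Rf^{d'}$, and $h^m\in fR_{b+(d-1)a}$. Hence $R_{b+da}=fR_{b+(d-1)a}$. ∎

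### Pelletier's geometric criterion

The setting of [Pe, Proposition 1.3] is as follows. A group $\Gamma$ acts on a smooth irreducible complex projective variety $X$. There are $\Gamma$-linearised line bundles $\mathcal L$ and $\mathcal M$, written additively, with
$$\dim H^0(X,k\mathcal M+d\mathcal L)^\Gamma=g(kb+da)\qquad(k,d\ge0).$$
In [Pe], $X$ is a product of flag varieties, and this identity comes from Schur–Weyl duality and the Borel–Weil theorem. We use only the properties just listed.

Let $X^{ss}(\mathcal N)$ be the set of points at which some invariant section of a positive multiple of $\mathcal N$ is nonzero.

**Proposition 6.** *Let $a$ be as in the Theorem, let $d\geq 0$, and put $\mathcal N=\mathcal M+d\mathcal L$.*

1. *If $d>C|b|$, then $X^{ss}(\mathcal N)\subseteq X^{ss}(\mathcal L)$.*
2. *If $\emptyset\ne X^{ss}(\mathcal N)\subseteq X^{ss}(\mathcal L)$, then $g(b+(d+t)a)=g(b+da)$ for all $t\ge0$.*

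*Proof.* Let $\sigma$ be a nonzero invariant section of $\mathcal L$. Its powers span the invariant sections of the multiples of $\mathcal L$, so $X^{ss}(\mathcal L)=\{\sigma\ne0\}$.

(1) For $k\ge1$ we have $kd>C|kb|$. By Proposition 5, multiplication by $\sigma$ is an injection
$$H^0(X,k\mathcal N-\mathcal L)^\Gamma\to H^0(X,k\mathcal N)^\Gamma$$
between spaces of equal dimension. So every invariant section of $k\mathcal N$ vanishes wherever $\sigma$ does.

(2) Choose a nonzero invariant section $s$ of a positive multiple of $\mathcal N$. By hypothesis it vanishes on every irreducible component $Z$ of $\{\sigma=0\}$. Let $h$ be a nonzero invariant section of $\mathcal N+t\mathcal L$, and consider the invariant rational section $\rho=h/\sigma^t$ of $\mathcal N$.

Suppose $\rho$ has a pole. Choose positive integers $p,q$ with
$$\frac pq=\max_Z\frac{-\operatorname{ord}_Z\rho}{\operatorname{ord}_Z s}.$$
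Then $\rho^qs^p$ has no poles, so it is a regular invariant section of a positive multiple of $\mathcal N$. It does not vanish identically on a component $Z$ attaining the maximum, which contradicts the hypothesis.

So $\rho$ is regular, and multiplication by $\sigma^t$ is an isomorphism from $H^0(X,\mathcal N)^\Gamma$ to $H^0(X,\mathcal N+t\mathcal L)^\Gamma$. ∎

The nonemptiness in (2) is not stated in [Pe], but it is needed. Take $a=((2),(1,1),(1,1))$ and $b=((1,1),(2),(2))$. Then $g(kb)=0$ for all $k\ge1$, so $X^{ss}(\mathcal M)=\emptyset$, while $g(b+a)=g((3,1),(3,1),(3,1))=1$.

## References

[BI] P. Bürgisser and C. Ikenmeyer, *Explicit lower bounds via geometric complexity theory*, Proc. STOC 2013; arXiv:1210.8368.

[CHM] M. Christandl, A. W. Harrow and G. Mitchison, *On nonzero Kronecker coefficients and their consequences for spectra*, arXiv:quant-ph/0511029.

[Hi] D. Hilbert, *Ueber die Theorie der algebraischen Formen*, Math. Ann. 36 (1890), 473–534.

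[Ja] G. D. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Math. 682, Springer, 1978.

[MR] R. A. E. Mendes and M. Radeschi, *Laplacian algebras, manifold submetries and the Inverse Invariant Theory Problem*, arXiv:1908.05796.

[Pa] P.-E. Paradan, *Stability property of multiplicities of group representations*, arXiv:1510.05080.

[Pe] M. Pelletier, *A geometric approach to the stabilisation of certain sequences of Kronecker coefficients*, manuscripta math., doi:10.1007/s00229-018-1021-4; arXiv:1606.05475.

[SS] S. V. Sam and A. Snowden, *Proof of Stembridge's conjecture on stability of Kronecker coefficients*, J. Algebraic Combin. 43 (2016), 1–10; arXiv:1501.00333.

[Sc] A. Schrijver, *Tensor subalgebras and first fundamental theorems in invariant theory*, arXiv:math/0604240.

[St] J. R. Stembridge, *Generalized stability of Kronecker coefficients*, preprint, 2014.
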